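\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}

\title{Reversing SLE with Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
This note shows that adding a constant drift to the driving function of
whole-plane SLE$(\kappa;\rho)$ does not affect its reversibility: for every
$\kappa>0$ and $\rho>-2$, the path is reversible either for all drifts or for
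none. In particular, whole-plane SLE$(\kappa)$ with drift is reversible for
every $\kappa>0$, which was previously known for $\kappa\le4$. So is
whole-plane SLE$(\kappa;\rho)$ with drift, throughout the range in which Miller
and Sheffield proved reversibility without drift.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Schramm's SLE paths~\cite{S} are grown from one endpoint towards the other by
feeding Brownian motion into Loewner's equation; see~\cite{L} for an
introduction. The construction does not suggest that a path should look the
same from both ends, although the lattice models it describes often have this
symmetry. Chordal SLE$(\kappa)$ turns out to be reversible precisely when
$\kappa\le 8$~\cite{Z08,MS3,MS4}.

For paths joining two interior points there is one more parameter. The driving
function may have a drift, which makes the path spiral, and our aim is to
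determine what this does to reversibility. Let
$\Delta=\{|z|>1\}\cup\{\infty\}$. A continuous function $W:\R\to\p\Delta$
determines increasing compact sets $K_t\ni0$ and conformal maps $g_t$ from
$D_t=\hat\C\setminus K_t$ onto $\Delta$ through the whole-plane Loewner equation
\begin{equation}\label{e.loewner}
\p_t g_t(z)=-g_t(z)\,\frac{g_t(z)+W_t}{g_t(z)-W_t},\qquad
\lim_{t\to-\infty}e^tg_t(z)=z .
\end{equation}
The logarithmic capacity of $K_t$ is $e^t$.

\begin{definition}\label{d.sle}
Let $\kappa>0$, $\rho>-2$ and $\mu\in\R$. Let $(\theta_t)_{t\in\R}$ be the
stationary diffusion in $[0,2\pi]$, instantaneously reflected at the endpoints,
and let $(w_t)_{t\in\R}$ be the process, which satisfy
\begin{equation}\label{e.sde}
\begin{aligned}
d\theta_t&=\sqrt\kappa\,dB_t+\mu\,dt+\bigl(1+\tfrac\rho2\bigr)\cot(\theta_t/2)\,dt,\\
dw_t&=\sqrt\kappa\,dB_t+\mu\,dt+\tfrac\rho2\cot(\theta_t/2)\,dt .
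\end{aligned}
\end{equation}
Here $B$ is standard Brownian motion, and $w_0$ is uniform in $[0,2\pi)$ and
independent of $\theta$. The evolution~\eqref{e.loewner} driven by
$W_t=e^{iw_t}$ is {\bf whole-plane SLE$(\kappa;\rho)$ with drift $\mu$}. Its
force point is $V_t=W_te^{-i\theta_t}$. The law of $(\theta,W)$ is denoted by
$\PP^\mu$.
\end{definition}

This evolution is generated by a continuous path $\gamma:\R\to\C$ with
$\gamma(-\infty)=0$~\cite[\S2.1]{MS4}. We call $\PP^\mu$ {\bf transient} if
a.s.\ $\gamma(t)\to\infty$ as $t\to\infty$. We call it {\bf reversible} if, in
addition, the path $t\mapsto1/\gamma(-t)$ can be reparametrized by capacity and
the resulting path $\hat\gamma$ has the same law as $\gamma$.

Zhan~\cite{Z15} proved reversibility for $\kappa\le4$, $\rho=0$ and all $\mu$.
For $\mu=0$, Miller and Sheffield~\cite[Theorem~1.20]{MS4} proved it when
$\kappa\le4$ and $\rho>-2$, and when $4<\kappa\le8$ and $\rho\ge\kappa/2-4$,
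using flow lines of the Gaussian free field. Ang and Yu~\cite{AY} used Liouville
quantum gravity to add the case $\kappa>8$, $\rho=\mu=0$, whose chordal
counterpart is false. They asked which parameters give a reversible path when
there is a drift. One may expect the flow line method to adapt to $\mu\ne0$ in
the range of~\cite{MS4}, but we know of no such proof, and that range excludes
$\kappa>8$.

We prove in Theorem~\ref{t.main} that the answer never depends on $\mu$. Thus
all of the above results hold with an arbitrary drift. No new driftless case is
decided here.

Schramm and Wilson~\cite{SW} showed that the variants
of SLE are related by M\"obius changes of coordinates and by weighting with
explicit martingales. A drift is such a weighting. However, the measures
$\PP^\mu$ are mutually singular, so the weight can only be applied on a finite
time interval, and it is not invariant under reversal. What we use instead is
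that its logarithm is, to leading order, an affine function of the winding of
the path. Reversal preserves both winding and relative entropy, and a constant
drift is the only way to produce a given rate of winding at the least cost in
entropy. The change of coordinates is needed in Section~\ref{s.trans}, to show
that switching the weight off at a late time does not disturb what came before.

The use of entropy has precedents. The minimality just mentioned is a case of
the Gibbs variational principle~\cite[Chapter~15]{G}. F\"ollmer~\cite{F} used
the invariance of relative entropy to reverse diffusions, and Wang~\cite{W}
deduced the reversibility of the Loewner energy from that of SLE.

\section{A common framework for all drifts}\label{s.frame}

Fix $\kappa>0$ and $\rho>-2$. We collect some standard facts.

Near an endpoint, $\theta$ behaves like a Bessel process of dimension
$1+2(\rho+2)/\kappa>1$. Hence $\cot(\theta_t/2)$ is locally integrable,
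\eqref{e.sde} holds without boundary terms, and the endpoints are reached if and
only if $\rho<\kappa/2-2$. The stationary density is
$$
\pi_\mu(x)=\mathrm{const}\cdot e^{2\mu x/\kappa}\sin(x/2)^{2(\rho+2)/\kappa}.
$$
The diffusion converges to $\pi_\mu$ in total variation, uniformly in its
starting point. (Convergence from the midpoint holds for any positive recurrent
diffusion, and the hitting times of the midpoint are tight, being largest from
the endpoints.) In particular, the stationary process is ergodic. The increments
of $B$ and $w$ are functions of $\theta$, so $\theta$ determines $\gamma$ up to
a rotation. From~\eqref{e.sde},
\begin{equation}\label{e.Bw}
\sqrt\kappa\,dB_t+\mu\,dt=\bigl(1+\tfrac\rho2\bigr)\,dw_t-\tfrac\rho2\,d\theta_t .
\end{equation}

By Girsanov's theorem, replacing $\mu$ in~\eqref{e.sde} by a bounded
deterministic function $m(t)$ changes the law to an equivalent one on bounded
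time intervals. Since the densities $\pi_\mu$ are comparable, the laws of
$(\theta,W)$ on a bounded interval under the various $\PP^\mu$ are equivalent.
Each $\PP^\mu$ is invariant under rotations and time shifts. A time shift by $s$
replaces $\gamma$ by
$$
\gamma^{s}(t):=e^{-s}\gamma(s+t).
$$

Set $\phi_t=g_t^{-1}$ and $\phi_{s,t}=g_s\circ\phi_t$ for $s\le t$. The map
$\phi_{s,t}$ depends only on $W|_{[s,t]}$. For fixed $s$, the inverses of these
maps form a radial SLE$(\kappa;\rho)$ with drift in $\Delta$, aimed at $\infty$,
which is generated by a path $\Gamma_s$~\cite{RS,LSW}, \cite[\S2.1]{MS4}. In
detail, the following holds a.s.\ for each fixed $s$, and hence for all rational
$s$ at once. The maps $\phi_t$ and $\phi_{s,t}$ extend continuously to
$\overline\Delta$. The paths
$$
\gamma(t)=\phi_t(W_t)=\phi_s(\Gamma_s(t)),\qquad \Gamma_s(t)=\phi_{s,t}(W_t)
$$
are continuous. The domains $D_t$ and $\phi_{s,t}(\Delta)$ are the components of
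$\infty$ in $\hat\C\setminus\gamma[-\infty,t]$ and
$\Delta\setminus\Gamma_s[s,t]$, respectively.

The Schwarz lemma and Koebe's theorem give the first of the following estimates,
and the maximum principle then gives the second:
\begin{equation}\label{e.koebe}
e^t\le\max_{u\le t}|\gamma(u)|\le4e^t,\qquad
|\phi_t(\zeta)-e^t\zeta|\le5e^t\quad(1\le|\zeta|<\infty).
\end{equation}
If two driving functions agree on $[-L,L]$, then~\eqref{e.koebe} at time $-L$
shows that their paths are within $10e^{-L}$ of each other at all times
$t\le L$.

Let $\mathcal C$ be the space of paths $[-\infty,\infty]\to\hat\C$ from $0$ to
$\infty$, with the uniform spherical metric. Suppose that $\PP^\mu$ is
transient. By the last observation, random Loewner paths
$\gamma_n\in\mathcal C$ converge in law to the $\PP^\mu$ path provided that:
\begin{enumerate}
\item[(A)] for some $L_n\to\infty$, the law of the driving function of
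$\gamma_n$ on $[-L_n,L_n]$ is within $o(1)$ in total variation of its law under
$\PP^\mu$; and
\item[(B)] for every $R>0$,
$\lim_{T\to\infty}\limsup_{n}\Pr\bigl[\inf_{t\ge T}|\gamma_n(t)|<R\bigr]=0$.
\end{enumerate}

\section{Transience through a coordinate change}\label{s.trans}

Transience is studied in~\cite{L13} and~\cite[Theorem~1.12]{MS4}. We need an
argument that also allows the drift to change with time.

\begin{lemma}\label{l.avoid}
Let $\rho\ge\kappa/2-2$, $\eps\in(0,1)$ and $M<\infty$. There is a $\delta>0$
with the following property. Run~\eqref{e.sde} from
$\theta_0\in[\eps,2\pi-\eps]$, with $\mu$ replaced by a deterministic function
$m$ such that $|m|\le M$. Then with probability at least $1-\eps$ we have
$|\Gamma_0(t)-V_0|\ge\delta$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Here $\theta$ stays in $(0,2\pi)$, so $V_0$ is never swallowed. The M\"obius map
$\psi(\zeta)=i(\zeta+V_0)/(\zeta-V_0)$ takes $\Delta$ to the upper half plane
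$\HH$, $V_0$ to $\infty$, and $\infty$ to $i$. It turns the radial evolution
into a chordal one. Let $\tau$ be the chordal time and $U$ the chordal driving
function. Let $z=x+iy$ be the chordal flow started at $i$, so that
$dz=2\,d\tau/(z-U)$. The two clocks are related by
$$
\frac{dt}{d\tau}=\frac{4y^2}{|z-U|^4};
$$
see the proof of~\cite[Theorem~3]{SW}, where this step is deterministic.
Conformal invariance of harmonic measure gives $y/|z-U|=\sin(\theta/2)$.

Set $J=\log\cot(\theta/4)$, so that $\cosh J=1/\sin(\theta/2)$ and
$\tanh J=\cos(\theta/2)$. Introduce a third clock $\sigma$, started at $0$, by
$d\sigma=dt/(2\sin^2(\theta/2))$. Then $d\log y=-d\sigma$, and therefore
\begin{equation}\label{e.clock}
|z-U|=e^{-\sigma}\cosh J,\qquad
d\tau=\tfrac12|z-U|^2\,d\sigma,\qquad |dz|=|z-U|\,d\sigma .
\end{equation}
By It\^o's formula, for a standard Brownian motion $\beta$,
$$
dJ=\sqrt{\kappa/2}\,d\beta_\sigma
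-\frac{\rho+2-\kappa/2}{2}\,\tanh J\,d\sigma-\frac{m}{\cosh J}\,d\sigma .
$$
Choose $\Lambda_0\ge\log\cot(\eps/4)$ with $M/\cosh\Lambda_0\le1/4$. While
$|J|>\Lambda_0$, the drift of $|J|$ is at most $1/4$. Considering the last time
before $\sigma$ at which $|J|\le\Lambda_0$, we get
$$
|J_\sigma|\le\Lambda_0+\sigma/4+\sqrt{2\kappa}\,\max_{[0,\sigma]}|\beta| .
$$
So there is a constant $\Lambda=\Lambda(\kappa,\eps,M)$ such that, with
probability at least $1-\eps$, $|J_\sigma|\le\Lambda+\sigma/2$ for all $\sigma$.
On this event,~\eqref{e.clock} gives
$$
|z-U|\le e^{\Lambda-\sigma/2},\qquad \tau\le e^{2\Lambda}/2,\qquad
|U|\le1+3e^\Lambda
$$
at all times. A chordal hull lies in the rectangle
$[-\sup|U|,\sup|U|]\times[0,2\sqrt\tau]$. Hence $|\psi\circ\Gamma_0|$ is bounded
by a function of $\Lambda$, which proves the lemma.
\end{proof}

\begin{lemma}\label{l.zero}
Suppose that $\PP^\mu$ is transient. Then a.s.\ $\gamma(t)\ne0$ for all
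$t\in\R$. Moreover, the set $N=\{\zeta\in\overline\Delta:\phi_0(\zeta)=0\}$ is
a.s.\ equal to $\{V_0\}$ if $\rho\ge\kappa/2-2$, and is a.s.\ empty otherwise.
\end{lemma}

\begin{proof}
The variable $\sup\{t:\gamma(t)=0\}\in[-\infty,\infty)$ has a law which is
invariant under translations, so it equals $-\infty$.

Let $\rho\ge\kappa/2-2$. For $s<0$ the point $V_s$ is never swallowed, so
$\phi_0(V_0)=\phi_s(V_s)\in K_s$. Letting $s\to-\infty$ shows that $V_0\in N$.
Suppose that $N$ has a second point, and join the two by a smooth crosscut of
$\Delta$. Its image under $\phi_0$, together with $0$, is a Jordan curve meeting
$K_0$ only at $0$. The two sides of the crosscut are mapped to opposite sides of
this curve. Since $\phi_0$ is not constant on any arc of $\p\Delta$, each side
of the curve contains a nonzero point of $\p D_0$, and hence a point of
$\gamma(-\infty,0]$. This is impossible, because $\gamma(-\infty,0]$ is a
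connected subset of $K_0\setminus\{0\}$.

Now let $\rho<\kappa/2-2$. By ergodicity there are times $s<t_1<t<0$, with $s$
rational, such that $\theta_{t_1}=0$ and $\theta_t=2\pi$. Follow a point of
$\p\Delta$ under the radial flow started at time $s$, and write it as
$W_ue^{-i\vartheta_u}$. Until it is swallowed, $\vartheta_u\in(0,2\pi)$ and
$d\vartheta=dw+\cot(\vartheta/2)\,du$. The process $\theta$ solves the same
equation. If the point survived beyond time $t$, then $\theta$ and $\vartheta$
would meet during $[t_1,t]$ and agree afterwards, contradicting $\theta_t=2\pi$.

So all of $\p\Delta$ is swallowed by time $t$, and lies in the closure of the
radial hull. A point of $\p\Delta\setminus\Gamma_s[s,t]$ on the boundary of
$\phi_{s,t}(\Delta)$ would have a half-disk neighborhood inside that domain, and
would not be in this closure. Hence
$\phi_{s,t}(\p\Delta)\subset\Gamma_s[s,t]$, and
$\p D_t\subset\gamma[s,t]$. It follows that $0\notin\overline{D_t}$. Since
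$\phi_0(\overline\Delta)\subset\overline{D_t}$, the set $N$ is empty.
\end{proof}

To treat both cases together, let $O_T$ be the open disk of radius $\delta$
about $V_T$ if $\rho\ge\kappa/2-2$, and let $O_T=\emptyset$ otherwise. For
$T,R,\delta>0$ define the events
\begin{align*}
E(T,R,\delta)&=\bigl\{|\phi_{0,T}(\zeta)|\ge R+5
\text{ for all }\zeta\in\overline\Delta\setminus O_T\bigr\},\\
F(T,\delta)&=\bigl\{\Gamma_T(t)\notin O_T\text{ for all }t\ge T\bigr\}.
\end{align*}
The first depends only on $(\theta,W)|_{[0,T]}$. The second is either certain or
controlled by Lemma~\ref{l.avoid}. Since
$\gamma(t)=\phi_0\circ\phi_{0,T}(\Gamma_T(t))$, the estimate~\eqref{e.koebe}
gives
\begin{equation}\label{e.EF}
\inf_{t\ge T}|\gamma(t)|\ge R\qquad\text{on }E(T,R,\delta)\cap F(T,\delta).
\end{equation}
If $E(T,R,\delta)$ fails, then $|\phi_T|\le R+10$ somewhere in
$\overline\Delta\setminus O_T$. By stationarity, the latter event has the same
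probability as
$\bigl\{\min_{\overline\Delta\setminus O_0}|\phi_0|\le(R+10)e^{-T}\bigr\}$. So
Lemma~\ref{l.zero} yields
\begin{equation}\label{e.Elikely}
\lim_{T\to\infty}\PP^\mu\bigl[E(T,R,\delta)\bigr]=1
\qquad\text{if $\PP^\mu$ is transient.}
\end{equation}

\begin{proposition}\label{p.trans}
If $\PP^{\mu_0}$ is transient for some $\mu_0$, then $\PP^\mu$ is transient for
every $\mu$.
\end{proposition}

\begin{proof}
Take $\delta$ from Lemma~\ref{l.avoid} with $\eps=1/2$ and $M=|\mu|$ (any
$\delta$ will do if $\rho<\kappa/2-2$). By~\eqref{e.Elikely}, for large $T$ the
event $E(T,1,\delta)\cap\{\theta_T\in[\frac12,2\pi-\frac12]\}$ has positive
probability under $\PP^{\mu_0}$. It depends on a bounded time interval, so it
also has positive probability under $\PP^\mu$. The Markov property,
Lemma~\ref{l.avoid} and~\eqref{e.EF} show that
$\ell:=\liminf_{t\to\infty}|\gamma(t)|$ is nonzero with positive
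$\PP^\mu$-probability. By scale invariance, $\ell\in\{0,\infty\}$ a.s. Finally,
$\{\ell=\infty\}$ is a shift invariant event of the ergodic process $\theta$.
\end{proof}

\section{Winding}

The driving function records the winding of the path, as was observed and used
in~\cite[\S7]{S}. We need a deterministic version of this for paths which may
touch themselves.

\begin{lemma}\label{l.wind}
Consider a whole-plane Loewner evolution with the continuity properties listed
in Section~\ref{s.frame}, and suppose that $\gamma(t)\ne0$ for all $t\in\R$.
Then there is a continuous branch of $\arg\gamma$ such that
$$
|\arg\gamma(t)-w_t|\le\pi/2
$$
whenever $t$ is the first hitting time of a circle centered at $0$.
\end{lemma}

\begin{proof}
Let $h_t(\zeta)=\arg(\phi_t(\zeta)/\zeta)$ and
$h_{s,t}(\zeta)=\arg(\phi_{s,t}(\zeta)/\zeta)$ be the branches in $\Delta$ that
vanish at $\infty$. Each extends continuously to the points of $\p\Delta$ at
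which the corresponding map is nonzero. Put $A(t)=h_t(W_t)$. Then $w_t+A(t)$ is
a value of $\arg\gamma(t)$, and for rational $s\le t$,
\begin{equation}\label{e.A}
A(t)=h_s(\Gamma_s(t))+h_{s,t}(W_t).
\end{equation}

We claim that if the oscillation $\omega$ of $w$ on $[s,t]$ is less than $\pi$,
then
\begin{equation}\label{e.osc}
|h_{s,t}(W_t)|\le\omega .
\end{equation}
Fix $r>1$. The function $u\mapsto\phi_{u,t}(rW_t)$ solves the differential
equation in~\eqref{e.loewner}, and $b_u=w_t+h_{u,t}(rW_t)$ is a continuous
branch of its argument. By~\eqref{e.loewner}, $\p_ub_u$ has the sign of
$\sin(b_u-w_u)$. So $b$ increases when it is slightly above $\max_{[s,t]}w$, and
decreases when it is slightly below $\min_{[s,t]}w$. As $b_t=w_t$, the value
$b_s$ must lie between this minimum and maximum. Letting $r\downarrow1$
gives~\eqref{e.osc}.

By~\eqref{e.osc}, as long as $\omega<\pi$ the last term of~\eqref{e.A} is the
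principal argument of $\Gamma_s(t)/W_t$, and is continuous in $t$. The other
term is continuous because $\phi_s(\Gamma_s(t))=\gamma(t)\ne0$. Thus $w+A$ is a
continuous branch of $\arg\gamma$.

Now let $t$ be the first hitting time of a circle, let $z=\gamma(t)$, and let
$s<t$ be rational. Then $|z|>\max_{x\in K_s}|x|$ and $\Gamma_s(t)=g_s(z)$. Let
$\nu$ be the equilibrium measure of $K_s$. The Green function of $D_s$ with pole
at $\infty$ is $\log|g_s|=\int\log|\cdot-x|\,d\nu(x)-s$. Taking harmonic
conjugates outside the smallest disk about $0$ containing $K_s$, we get
$$
h_s(g_s(z))=-\int\arg(1-x/z)\,d\nu(x)\in[-\pi/2,\pi/2].
$$
Insert this into~\eqref{e.A} and let $s\uparrow t$, using~\eqref{e.osc}.
\end{proof}

\section{Weighting and time reversal}

Write $\Ent(\Q\mid\PP)=\E_\Q\log(d\Q/d\PP)$ for relative entropy. We use three
of its standard properties (see, e.g.,~\cite{DE,G}). The first is the inequality
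\begin{equation}\label{e.ent}
\E_\Q X\le\Ent(\Q\mid\PP)+\log\E_\PP e^X\qquad(X\ge0).
\end{equation}
The second is Pinsker's inequality, which bounds the total variation distance by
$\sqrt{\Ent(\Q\mid\PP)/2}$. The third is the chain rule: for consecutive time
intervals, the expected relative entropies of the conditional laws on each
interval given the past add up to at most $\Ent(\Q\mid\PP)$.

\begin{theorem}\label{t.main}
Let $\kappa>0$ and $\rho>-2$. If whole-plane {\rm SLE}$(\kappa;\rho)$ with drift
$\mu_0$ is reversible for some $\mu_0\in\R$, then whole-plane
{\rm SLE}$(\kappa;\rho)$ with drift $\mu$ is reversible for every $\mu\in\R$.
\end{theorem}

\begin{proof}
Write $\PP=\PP^{\mu_0}$ and $a=(\mu-\mu_0)/\sqrt\kappa$. Throughout the proof,
$B$ is defined from $(\theta,w)$ by~\eqref{e.Bw} with $\mu_0$ in place of $\mu$,
so that it is a Brownian motion under $\PP$. By Proposition~\ref{p.trans},
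$\PP^\mu$ is transient.

\medskip\noindent
{\it Step 1: the weighted measure.}
For an integer $n\ge1$ define $\Q_n$ by
$$
\frac{d\Q_n}{d\PP}=M_n:=\frac{\pi_\mu(\theta_0)}{\pi_{\mu_0}(\theta_0)}\,
\exp\Bigl(a\,(B_n-B_0)-\frac{a^2n}2\Bigr).
$$
By Girsanov's theorem, under $\Q_n$ the process $(\theta,W)|_{[0,n]}$ has
exactly its $\PP^\mu$ law, and after time $n$ it continues with drift $\mu_0$.
Also,
\begin{equation}\label{e.cost}
\Ent(\Q_n\mid\PP)=a^2n/2+O(1).
\end{equation}
Since $\Q_n\ll\PP$, the path $\gamma$ is $\Q_n$-a.s.\ transient, avoids $0$, and
has a reversal $\hat\gamma$.

We claim that for deterministic $s_n$,
\begin{equation}\label{e.forward}
\begin{gathered}
\text{if $s_n\to\infty$ and $n-s_n\to\infty$, then under $\Q_n$}\\
\text{the paths $\gamma^{s_n}$ converge in law in $\mathcal C$ to the
$\PP^\mu$ path.}
\end{gathered}
\end{equation}
Condition (A) is clear. For (B), fix $R$ and $\eps$, take $\delta$ from
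Lemma~\ref{l.avoid} with $M=|\mu|+|\mu_0|$ (any $\delta$ if
$\rho<\kappa/2-2$), and shift time by $s_n$. For fixed $T$ and large $n$, the
shifted process has its $\PP^\mu$ law on $[0,T]$, and then evolves with a
deterministic drift bounded by $M$. By~\eqref{e.EF},
$$
\Q_n\Bigl[\inf_{t\ge T}|\gamma^{s_n}(t)|<R\Bigr]\le
\PP^\mu\bigl[E(T,R,\delta)^c\bigr]
+\PP^\mu\bigl[\theta_0\notin[\eps,2\pi-\eps]\bigr]+\eps .
$$
Let $T\to\infty$, using~\eqref{e.Elikely}, and then $\eps\to0$. This
proves~\eqref{e.forward}.

\medskip\noindent
{\it Step 2: the reversed measure.}
Write $\E_\PP[M_n\mid\gamma]=\overline M_n(\gamma)$, and define $\hat\Q_n$ by
$d\hat\Q_n/d\PP=\overline M_n(\hat\gamma)$. By hypothesis,
$\gamma\mapsto\hat\gamma$ is an involution which preserves the $\PP$ law of the
path. Hence the law of the path under $\hat\Q_n$ is the law of $\hat\gamma$
under $\Q_n$. By Jensen's inequality and~\eqref{e.cost},
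\begin{equation}\label{e.revcost}
\Ent(\hat\Q_n\mid\PP)=\E_\PP\bigl[\overline M_n\log\overline M_n\bigr]
\le a^2n/2+O(1).
\end{equation}
The weight $M_n$ is a function of $\theta$, and rotating $\gamma$ rotates
$\hat\gamma$ by the opposite angle. So $\hat\Q_n$ is rotation invariant.

From now on, let $(\theta,W)$ have law $\Q_n$ and let $(\hat\theta,\hat W)$ have
law $\hat\Q_n$, coupled so that their paths are $\gamma$ and $\hat\gamma$. Hats
denote the objects attached to the second process.

\medskip\noindent
{\it Step 3: comparing the windings.}
Let $k=\sqrt n$ and $\Xi=\hat B_{-k}-\hat B_{k-n}$. We show that
\begin{equation}\label{e.mean}
\E\,\Xi=an+o(n).
\end{equation}
Write $O_P(c_n)$ for a random variable whose ratio to $c_n$ is tight.

Let $\alpha(s)$ and $\lambda(s)$ be the first and last times at which
$|\gamma|=e^s$. By~\eqref{e.koebe}, $\alpha(s)\in[s-2,s]$, and likewise
$\hat\alpha(s)\in[s-2,s]$. Reversal matches the time $\hat\alpha(-s)$ of
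$\hat\gamma$ with the time $\lambda(s)$ of $\gamma$, and changes the sign of the
argument. Lemma~\ref{l.wind}, applied to both paths, gives
\begin{align*}
w_{\alpha(n-k)}-w_{\alpha(k)}
&=\arg\gamma(\alpha(n-k))-\arg\gamma(\alpha(k))+O(1),\\
\hat w_{\hat\alpha(-k)}-\hat w_{\hat\alpha(k-n)}
&=\arg\gamma(\lambda(n-k))-\arg\gamma(\lambda(k))+O(1).
\end{align*}
Let $s=k$ or $s=n-k$. By~\eqref{e.forward}, $\lambda(s)-s$ is tight. For each
$T$, the oscillation of $\arg\gamma^s$ on $[-2,T]$ is also tight, because the
limiting path avoids $0$ by Lemma~\ref{l.zero}. Hence
$\arg\gamma(\lambda(s))-\arg\gamma(\alpha(s))=O_P(1)$. Since $\theta$ and
$\hat\theta$ are bounded,~\eqref{e.Bw} now gives
\begin{equation}\label{e.same}
\hat B_{\hat\alpha(-k)}-\hat B_{\hat\alpha(k-n)}
=B_{\alpha(n-k)}-B_{\alpha(k)}+O_P(1)=an+O_P(\sqrt n).
\end{equation}
The last equality holds because $B$ is a Brownian motion with drift $a$ on
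$[0,n]$.

Under $\PP$, the oscillation of the driving Brownian motion on a given interval
of length $2$ has a Gaussian tail. Apply~\eqref{e.ent} with $X$ a small multiple
of its square. By~\eqref{e.revcost}, the oscillation of $\hat B$ on such an
interval has second moment $O(n)$. Together with~\eqref{e.same}, this shows that
$\Xi/n\to a$ in probability. Applying~\eqref{e.ent} with $X=\Xi^2/(4n)$ gives
$\E\,\Xi^2=O(n^2)$. So $\Xi/n$ is uniformly integrable, and~\eqref{e.mean}
follows.

\medskip\noindent
{\it Step 4: the drift of the reversed process.}
Let $\mathbf S_n$ be $\PP$ weighted by
$$
\exp\bigl(a\,(B_{-k}-B_{k-n})-a^2(n-2k)/2\bigr).
$$
Under $\mathbf S_n$ the process follows~\eqref{e.sde} with drift $\mu$ during
$[k-n,-k]$. By~\eqref{e.revcost} and~\eqref{e.mean},
\begin{align*}
\Ent(\hat\Q_n\mid\mathbf S_n)
&=\Ent(\hat\Q_n\mid\PP)-a\,\E\,\Xi+a^2(n-2k)/2\\
&\le a^2n/2-a^2n+a^2n/2+o(n).
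\end{align*}
Thus $\Ent(\hat\Q_n\mid\mathbf S_n)=\eps_nn$ with $\eps_n\to0$.

Choose $L=L_n\to\infty$ with $L=o(n)$ and $\eps_nL\to0$. For large $n$, the
interval $[k-n,-k]$ contains at least $n/(4L)$ consecutive intervals of length
$3L$. By the chain rule, one of them, say $[c_n-2L,c_n+L]$, has expected
conditional relative entropy at most $4\eps_nL$. Here $c_n$ is deterministic.

Consider the process which follows $\hat\Q_n$ until time $c_n-2L$ and then
follows~\eqref{e.sde} with drift $\mu$. By Pinsker's inequality, up to time
$c_n+L$ its law is within $o(1)$ of $\hat\Q_n$ in total variation. At time
$c_n-L$, the law of its angle $\theta$ is within $o(1)$ of $\pi_\mu$, by the
uniform convergence noted in Section~\ref{s.frame}. By rotation invariance, its
driving point at that time is uniform and independent of the angle. Hence the
law of $(\hat\theta,\hat W)$ on $[c_n-L,c_n+L]$ is within $o(1)$ of the
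$\PP^\mu$ law. In other words, the paths $\eta_n:=\hat\gamma^{\,c_n}$
satisfy~(A).

\medskip\noindent
{\it Step 5: passing to the limit.}
Let $\gamma_n=\gamma^{-c_n}$. Since $k\le-c_n\le n-k$, these paths converge in
law to the $\PP^\mu$ path, by~\eqref{e.forward}. Moreover, $\eta_n$ is a
reparametrization of $t\mapsto1/\gamma_n(-t)$.

We check (B) for $\eta_n$. By~\eqref{e.koebe}, $\eta_n$ reaches modulus $e^T$ by
time $T$. So if $\inf_{t\ge T}|\eta_n(t)|<R$, then $\gamma_n$ visits
$\{|z|\ge1/R\}$ and afterwards visits $\{|z|\le e^{-T}\}$. This event is closed
in $\mathcal C$, so the upper limit of its probability is at most its
$\PP^\mu$-probability. The latter tends to $0$ as $T\to\infty$, because the
$\PP^\mu$ path is transient and avoids $0$. Thus $\eta_n$ also converges in law
in $\mathcal C$ to the $\PP^\mu$ path.

The pairs $(\gamma_n,\eta_n)$ are therefore tight. Let $(\gamma_*,\eta_*)$ be a
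subsequential limit in law. Both coordinates are $\PP^\mu$ paths. The uniform
spherical distance between two paths, minimized over increasing
reparametrizations, is a continuous function of the pair. So it vanishes a.s.\
for $\eta_*$ and $t\mapsto1/\gamma_*(-t)$.

Take reparametrizations along which the distance tends to $0$, and pass to a
pointwise limit by Helly's theorem. A jump of the limit would force one of the
paths to be constant on an interval, and a flat piece would force this on the
other. Neither can happen, since capacity increases strictly. Hence $\eta_*$ is
a reparametrization of $t\mapsto1/\gamma_*(-t)$, and $\PP^\mu$ is reversible.
\end{proof}

\begin{corollary}\label{c.main}
For every $\mu\in\R$, whole-plane {\rm SLE}$(\kappa;\rho)$ with drift $\mu$ is
reversible in each of the following cases:
\begin{enumerate}
\item[(i)] $0<\kappa\le4$ and $\rho>-2$;
\item[(ii)] $4<\kappa\le8$ and $\rho\ge\kappa/2-4$;
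\item[(iii)] $\kappa>8$ and $\rho=0$.
\end{enumerate}
In particular, whole-plane {\rm SLE}$(\kappa)$ with any drift is reversible for
all $\kappa>0$.
\end{corollary}

\begin{proof}
For $\mu=0$, cases (i) and (ii) are~\cite[Theorem~1.20]{MS4}, and case (iii) is
the main theorem of~\cite{AY}. Apply Theorem~\ref{t.main} with $\mu_0=0$.
\end{proof}

\begin{remark}
The theorem transfers negative results as well. If the driftless process is not
reversible, then no choice of drift makes it so. For the pairs $(\kappa,\rho)$
not listed in Corollary~\ref{c.main}, the question of~\cite{AY} is thus
equivalent to the same question at $\mu=0$, which we do not study here.
\end{remark}

\begin{remark}
In Schramm's derivation of SLE~\cite{S}, conformal invariance and the Markov
property force the driving function to have stationary independent increments.
A continuous process of this kind is $\sqrt\kappa B_t+\mu t$, and it is
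reflection symmetry that removes the drift. For $\kappa=0$ the whole-plane path
is a uniformly rotated logarithmic spiral, which is plainly reversible. So
Corollary~\ref{c.main} shows that every rotation invariant whole-plane Loewner
path whose driving angle is continuous, with stationary independent increments,
is reversible, whether or not it has reflection symmetry.
\end{remark}

\end{document}
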